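# Fine domains of existence via gap series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuglede, Groot and Wiegerinck proved that a fine domain in $\mathbb C$ is a domain of existence for finely holomorphic functions if it is regular, or if it is both an $F_\sigma$ and a $G_\delta$. We give a one-page proof, in which the non-continuable function is a gap series $\sum (r_k/(z-a_k))^{N_k}$. With one more lemma, the same series answers a question of theirs: a fine domain is a domain of existence if and only if it is an $F_\sigma$.

## 1. Introduction

Topological terms refer to the Euclidean topology unless qualified by "fine". A *fine domain* is a nonempty, finely open, finely connected subset of $\mathbb C$. It is *regular* if its complement is thin at no point of the complement. A function on a finely open set is *finely holomorphic* if every point has a fine neighbourhood on which the function is a uniform limit of rational functions without poles there [Fu81].

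Following [FGW], a fine domain $U$ is a *fine domain of existence* if it carries a finely holomorphic function $f$ with the following property. For every fine domain $V$ meeting the fine boundary $\partial_fU$, and every fine component $\Omega$ of $U\cap V$, the restriction $f|_\Omega$ has no finely holomorphic extension to $V$.

### Known results

Pyrih [Py] showed that the disc is a fine domain of existence. As observed in [FGW], the results of Edlund [Ed] and of Edigarian, El Marzguioui and Wiegerinck [EEW] give the same for the fine components of the fine interior of a closed set. The main theorem of Fuglede, Groot and Wiegerinck is the following.

**Theorem A** ([FGW, Theorem 2.9]). *Let $U\subset\mathbb C$ be a fine domain that is either (1) both an $F_\sigma$ and a $G_\delta$, or (2) regular. Then $U$ is a fine domain of existence.*

They extend this to fine domains whose set of irregular fine boundary points is both an $F_\sigma$ and a $G_\delta$ [FGW, Theorem 2.11]. They also show that fine domains such as $\mathbb C\setminus\mathbb Q$ are not domains of existence [FGW, Theorem 3.4], and ask whether every $F_\sigma$ fine domain is one [FGW, Question 3.6]. I know of no other proof of Theorem A and of no earlier answer to the question.

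### What is new

The first contribution is a short proof of Theorem A, given in Section 3.

The proof in [FGW] makes $f$ unbounded along polygonal paths to the boundary. It fills the holes of an exhaustion and surrounds each exhausting set by a barrier of circular arcs, using a theorem on circles in fine neighbourhoods. It then cuts and repairs the barriers, using a theorem on joining points by wedges, so that Runge's theorem applies. A path argument excludes continuation.

We need none of these steps. We cover the complement of $U$ by discs $B(a_k,r_k)$ and write down a gap series that diverges there. A maximum principle shows that the series converges wherever its sum can be continued.

The second contribution is a complete characterization, proved in Section 4. That section is not needed for Theorem A.

**Theorem B.** *A fine domain is a fine domain of existence if and only if it is an $F_\sigma$.*

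### Sources of the ideas

That large gaps force convergence wherever continuation is possible is Ostrowski's overconvergence principle [Os]; for rational approximants compare Gonchar [Go]. The functions $\log|q(z)w-p(z)|$ are a familiar tool in the study of pluripolar graphs; see [LMP], [Ed] and [Wi, §5]. Composing such functions with a finely holomorphic map is an idea from [EEW]. The selection of discs in Lemma 2 is inspired by Choquet's construction of a measure on a polar $G_\delta$ [Ch].

## 2. Standard facts

A set $S$ is thin at $z$ exactly when $(\mathbb C\setminus S)\cup\{z\}$ is a fine neighbourhood of $z$. Polar sets are thin everywhere. We use the following general facts. The first three are also quoted as background in [FGW].

**(F1)** Fine components of finely open sets are finely open [Fu72, p. 92].

**(F2)** The points at which a given set is thin form an $F_\sigma$. In particular, regular fine domains are $F_\sigma$ sets. Every finely closed set is the union of an $F_\sigma$ and a polar set. See [AG, Chapter 7], in particular Theorem 7.3.11.

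**(F3)** A finely open $F_\sigma$ set $U$ contains closed sets $K_1\subset K_2\subset\cdots$ whose fine interiors cover $U$. This is immediate from the Lusin–Menchov property: each compact subset of $U$ lies in the fine interior of a closed subset of $U$ [LMNS, Corollary 13.92]. A direct proof is given in the appendix.

**(F4)** Finely subharmonic functions, which we allow to be identically $-\infty$, are finely upper semicontinuous and obey the usual rules.

- If $g$ is finely holomorphic, then $\log|g|$ is finely subharmonic.
- Decreasing limits of finely subharmonic functions are finely subharmonic. So is the finely upper semicontinuous regularization $(\sup_k u_k)^*$, if the $u_k$ are finely subharmonic and finely locally uniformly bounded above.
- If $v\le0$ is finely subharmonic on a fine domain, then $v<0$ everywhere or $v\equiv0$.

For these rules see [Fu72] and [EEW, Lemma 3.1]. They are also the case $n=1$ of [EFW, Proposition 2.9(b), the remarks after Definition 2.2, Theorem 3.9 and Theorem 2.3(c)].

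## 3. Proof of Theorem A

Discs are open, and $\lambda B$ denotes the disc concentric with $B$ and $\lambda$ times as large. A sequence of sets is *finite near $z$* if some fine neighbourhood of $z$ meets only finitely many of its terms. Repeated terms are counted separately.

**Proposition 1.** *Let $U$ be finely open. Let $B_k=B(a_k,r_k)$, $k\ge1$, be discs with $a_k\notin U$ such that $(2B_k)$ is finite near every point of $U$. Then there are integers $N_1<N_2<\cdots$ such that*
$$f(z)=\sum_{k=1}^\infty\Big(\frac{r_k}{z-a_k}\Big)^{N_k}$$
*is finely holomorphic on $U$ and has the following property. If $g$ is finely holomorphic on a fine domain $V$, and $g=f$ on a nonempty finely open set $\Omega\subset U\cap V$, then $(B_k)$ is finite near every point of $V$.*

*Proof.* Put $N_1=1$. Given $N_1,\dots,N_k$, write the $k$-th partial sum as $S_k=p_k/q_k$ with coprime polynomials, scaled so that $|p_k|+|q_k|\ge1$ on $\mathbb C$. Choose $N_{k+1}>N_k$ so large that
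$$k\,(|p_k(z)|+|q_k(z)|)\le 2^{N_{k+1}/k}\qquad\text{for }|z|\le k.\tag{1}$$

Outside $2B_k$ the $k$-th term has modulus at most $2^{-N_k}$. So each point of $U$ has a fine neighbourhood on which
$$|f-S_k|\le 2\cdot2^{-N_{k+1}}\qquad\text{for all large }k.\tag{2}$$
Thus $f$ is finely holomorphic on $U$.

Let $g,V,\Omega$ be as stated. Shrinking $\Omega$, we may assume that it is bounded and that (2) holds on it. The functions
$$u_k=\frac1{N_{k+1}}\log_2|q_kg-p_k|$$
are finely subharmonic on $V$. The finely open sets $V_k=\{z\in V:|z|<k,\ |g(z)|<k\}$ increase to $V$. By (1) and (2), for all large $k$,
$$u_k\le \frac1k\ \text{ on }V_k,\qquad u_k\le\frac1k-1\ \text{ on }\Omega .$$
Hence the functions $v_n=(\sup_{k\ge n}u_k)^*$ decrease to a finely subharmonic function $v$, with $v\le0$ on $V$ and $v\le-1$ on $\Omega$. By the maximum principle, $v<0$ on all of $V$.

Fix $z_0\in V$. There are $n$ and $c>0$ with $v_n(z_0)<-c$. Choose a fine neighbourhood $W\subset V$ of $z_0$ on which $v_n<-c$ and $|g|$ is bounded, say by $M$. Then
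$$\delta_k:=\sup_W|q_kg-p_k|\le2^{-cN_{k+1}}\qquad(k\ge n),$$
so $\delta_k\to0$. On $W$ we have
$$1\le|p_k|+|q_k|\le(M+1)|q_k|+\delta_k .$$
For large $k$ it follows that $|q_k|\ge1/(2M+2)$ on $W$, and so $|g-S_k|\le(2M+2)\delta_k$ on $W$. Thus $S_k\to g$ uniformly on $W$. But the $k$-th term of the series has modulus greater than $1$ on $B_k$. Therefore $W\cap B_k=\emptyset$ for all large $k$. ∎

**Proof of Theorem A.** We may assume $U\ne\mathbb C$. In both cases $U$ is an $F_\sigma$, so there are sets $K_n$ as in (F3). By hypothesis or by (F2), we can write
$$\mathbb C\setminus U=E\cup\bigcup_nF_n,$$
where $F_1\subset F_2\subset\cdots$ are nonempty compact sets, and $E$ is empty in case (1) and polar in case (2).

Cover each $F_n$ by finitely many discs $B$ centred on $F_n$ with $2B\cap K_n=\emptyset$. List all these discs as $(B_k)$. Each $K_n$ meets only finitely many of the discs $2B_k$, so Proposition 1 applies and gives a function $f$.

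Let $V$ be a fine domain and $\Omega$ a fine component of $U\cap V$. By (F1), $\Omega$ is finely open. Suppose that $f|_\Omega$ extends finely holomorphically to $V$. Every point of $\bigcup F_n$ lies in infinitely many $B_k$, so Proposition 1 gives $V\setminus U\subset E$.

In case (1) this says $V\subset U$. In case (2) it shows that $\mathbb C\setminus U$ is thin at every point of $V$, so $V\subset U$ by regularity. In either case $V$ does not meet $\partial_fU$. ∎

## 4. Proof of Theorem B

For a general $F_\sigma$ fine domain we use the same series and change only the choice of discs.

**Lemma 2.** *Let $K$ be closed, let $A\subset\mathbb C\setminus K$, and let $\Delta$ be a disc. There is a finite (possibly empty) or infinite sequence of discs $D_j$, centred in $A$, such that:*

1. *$2D_j\subset\frac54\Delta\setminus K$ for all $j$;*
2. *$(2D_j)$ is finite near every point of $\mathbb C$;*
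3. *if $s\ge0$ is superharmonic on $2\Delta$ and $s\ge1$ on $\bigcup D_j$, then $s>\frac12$ on $A\cap\Delta$.*

*Proof.* Let $\rho$ be the radius of $\Delta$. For $a\in A$ put
$$r(a)=\min\{\rho/8,\ \operatorname{dist}(a,K)/2\}>0 .$$
Suppose that $D_1,\dots,D_j$ have been chosen, where $j\ge0$. Let $h_j$ be the least nonnegative superharmonic function on $2\Delta$ that is at least $1$ on the open set $D_1\cup\dots\cup D_j$. This is the reduced function of $1$ on that set [AG, §5.3]. We have $0=h_0\le h_1\le\dots\le1$. Put
$$A_j=\{a\in A\cap\Delta:\ h_j(a)\le\tfrac12\}.$$
If $A_j=\emptyset$, stop. Otherwise choose $a_{j+1}\in A_j$ with $r(a_{j+1})>\frac12\sup_{A_j}r$, and let $D_{j+1}=B(a_{j+1},r(a_{j+1}))$. Property 1 is clear. The function $h=\sup_jh_j$ is superharmonic on $2\Delta$.

*Property 3.* Any such $s$ satisfies $s\ge h$, so it suffices to show that $\bigcap_j A_j=\emptyset$. This is clear if the process stops. Suppose it does not. For $i<j$ we have $h_{j-1}=1$ on $D_i$, so $|a_j-a_i|\ge r(a_i)$. Since $\Delta$ is bounded, this forces $r(a_j)\to0$. Hence $\sup_{A_j}r\to0$, and $\bigcap_j A_j=\emptyset$ because $r>0$ on $A$.

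*Property 2.* We may assume that the sequence is infinite. By property 1, we need only consider points $z\in2\Delta$.

If $h(z)>\frac12$, then for some $i$ the open set $\{h_i>\frac12\}$ contains $z$. It contains no $a_j$ with $j>i$. Since $r(a_j)\to0$, a small disc about $z$ meets only finitely many $2D_j$.

If $h(z)\le\frac12$, then $\{h<\frac23\}$ is a fine neighbourhood of $z$. We show that it misses every $2D_j$. Write $r=r(a_j)$. By the three circles theorem,
$$m(t)=\min_{|w-a_j|\le t}h(w)\qquad(0<t\le\rho)$$
is a concave function of $\log t$. It equals $1$ for $t<r$, hence also for $t=r$, and $m(8r)\ge0$. Therefore $m(2r)\ge\frac23$. ∎

We also use the following form of the definition of thinness.

**(T)** *If $W$ is a fine neighbourhood of $z$, then there is a superharmonic function $s>0$ on an open set $G\ni z$ with $s(z)=\frac12$ and $s\ge1$ on $G\setminus W$.*

Indeed, if $z$ is an interior point of $W$, take $s\equiv\frac12$. Otherwise there is a superharmonic function $\sigma$ near $z$ with $\liminf_{w\to z,\,w\notin W}\sigma(w)>\sigma(z)$. Take $s=\frac12+\lambda(\sigma-\sigma(z))$ with $\lambda$ large, and then take $G$ small.

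**Sufficiency in Theorem B.** Let $U\ne\mathbb C$ be an $F_\sigma$ fine domain. Put $A=\mathbb C\setminus U$ and take $K_n$ as in (F3). Let $\Delta_1,\Delta_2,\dots$ enumerate the discs with rational centre and radius. At stage $n$, apply Lemma 2 to $K_n$, $A$ and $\Delta_n$. List the discs from all stages as $(B_k)$.

A point $z\in U$ has some $K_m$ as a fine neighbourhood, and $K_m$ misses the doubled discs of all stages $n\ge m$. Property 2 handles the finitely many earlier stages. So $(2B_k)$ is finite near every point of $U$.

Now let $z\in A$, and suppose that a fine neighbourhood $W$ of $z$ meets only finitely many $B_k$. Take $s$ and $G$ from (T). Infinitely many $n$ satisfy $z\in\Delta_n$ and $2\Delta_n\subset G$. For one of them, $W$ misses all discs of stage $n$. Property 3 then gives $s(z)>\frac12$, a contradiction. So $(B_k)$ is finite near no point of $A$. In particular, the list is infinite.

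Let $f$ be given by Proposition 1. If $f$ extends from a fine component of $U\cap V$ to a fine domain $V$, then $V\cap A=\emptyset$. Hence $V$ does not meet $\partial_fU$. ∎

**Necessity in Theorem B.** As in [FGW, §3], we use the removable singularity theorem: a function that is finely holomorphic and bounded on a punctured fine neighbourhood of a point extends finely holomorphically to that point. See [EEW, Theorem 2.11(5)], or [Fu72, Corollary 9.15] for the finely harmonic version.

Let $U$ be a fine domain of existence, with $f$ as in the definition. The sets $G_n=\{z\in U:|f(z)|<n\}$ are finely open and cover $U$. Let $T_n\supset G_n$ be the set of points at which $\mathbb C\setminus G_n$ is thin. It is an $F_\sigma$ by (F2).

Suppose $z\in T_n\setminus U$. Then $G_n\cup\{z\}$ is a fine neighbourhood of $z$. Since $\mathbb C$ has no finely isolated points, $z\in\partial_fU$, and $V=U\cup\{z\}$ is a fine domain. As $f$ is bounded on $G_n$, it extends to $V$, a contradiction. Hence $U=\bigcup_nT_n$ is an $F_\sigma$. ∎

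### Consequences

Theorem B contains the other existence and non-existence results of [FGW], and it covers new domains.

1. Let $I$ be the set of irregular fine boundary points of a fine domain $U$. Then $U\cup I$ is the set of points where $\mathbb C\setminus U$ is thin, so it is an $F_\sigma$. If $I$ is a $G_\delta$, then $U$ is an $F_\sigma$, and hence a fine domain of existence. This is [FGW, Theorem 2.11] without the hypothesis that $I$ is an $F_\sigma$.

2. Let $E\neq\emptyset$ be of the first category in its closure $K$, and let $V$ be a fine domain with $V\cap K=K\setminus E$. If $V$ were an $F_\sigma$, then $E$ would be a dense $G_\delta$ in $K$, contrary to Baire's theorem. So $V$ is not a fine domain of existence. This is the non-existence statement of [FGW, Theorem 3.4], without the hypothesis that $E$ is polar.

3. If $I$ is a dense polar $G_\delta$, then the fine domain $\mathbb C\setminus I$ is a fine domain of existence. By Baire's theorem $I$ is not an $F_\sigma$, so this case is not covered by [FGW].

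## Appendix: a direct proof of (F3)

Write $U$ as a countable union of closed sets, and put $A=\mathbb C\setminus U$. Fix one of these closed sets, $C$, and a disc $\Delta$ with rational centre and radius. Let $h$ be the regularized reduced function of $1$ on $A\cap2\Delta$, relative to $2\Delta$. Then $h=1$ on $A\cap 2\Delta$ outside a polar set $P\subset A\cap2\Delta$.

Choose a finite measure on $2\Delta$ whose Green potential is infinite on $P$. Let $w_j$ be the Green potential of its restriction to $\{\operatorname{dist}(\cdot,C)>1/j\}$. Each $w_j$ is bounded on $C\cap2\Delta$, and at each point of $P$ some $w_j$ is infinite. So for sufficiently small $c_j>0$, the potential $w=\sum c_jw_j$ is at most $\frac14$ on $C\cap 2\Delta$ and is infinite on $P$. Hence
$$K(C,\Delta)=\{\zeta\in\overline\Delta:\ h(\zeta)+w(\zeta)\le\tfrac78\}$$
is a closed subset of $U$.

Given $z\in U$, choose $C\ni z$. By (T) with $W=U$, we can choose $\Delta\ni z$ with $h(z)\le\frac12$. Then $K(C,\Delta)$ is a fine neighbourhood of $z$. Enumerate the countably many sets $K(C,\Delta)$, and let $K_n$ be the union of the first $n$. ∎
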